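\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ps}[1]{[\![ #1 ]\!]}
\DeclareMathOperator{\Gal}{Gal}
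\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Irreducible Factors of Iwasawa Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greenberg asked in 1973 whether the Iwasawa invariants $\mu$ and $\lambda$ are bounded on the set of all $\zp$-extensions of a number field. Baba\u{\i}cev and Monsky proved this for $\mu$, which is the multiplicity of the factor $p$ in the characteristic power series. In this paper, we bound the total number of irreducible factors of that power series, for every number field and every prime $p$, assuming the algebraic independence of $p$-adic logarithms of algebraic numbers. Under the same assumption, we bound the contribution to $\lambda$ of the zeros in any closed subdisc of the open unit disc, and that of the zeros coming from roots of unity. We do not bound the degree of a single irreducible factor, and Greenberg's question is reduced to doing so.
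\end{abstract}

\section{Introduction}

Classical Iwasawa theory describes the $p$-parts of the class groups in a $\zp$-extension by one torsion module over a power series ring. The characteristic ideal of this module is generated by $p^{\mu}$ times a distinguished polynomial of degree $\lambda$. A number field that is not totally real has uncountably many $\zp$-extensions, which form a projective space over $\qp$. Greenberg \cite{Greenberg} began the study of $\mu$ and $\lambda$ as functions on this space and asked whether they are bounded. Around a $\zp$-extension in which no prime over $p$ splits completely, he showed that $\mu$ is locally bounded, and that $\lambda$ is locally bounded if $\mu = 0$.

For $\mu$, the question was answered in the affirmative by Baba\u{\i}cev \cite{Babaicev} and Monsky \cite{Monsky}. For $\lambda$, it remains open. Kleine \cite{Kleine} obtained local bounds in a finer topology that keeps track of the ramified primes, but that topology is not compact in general. Ozaki \cite{Ozaki} and Kataoka \cite{Kataoka} studied the invariants of generic $\zp$-extensions by means of Greenberg's pseudo-nullity conjecture. For Selmer groups of elliptic curves, the analogous $\lambda$-invariants can be unbounded \cite{KM}.

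In this paper, we extend the theorem of Baba\u{\i}cev and Monsky from the prime $p$ to all height one primes of the Iwasawa algebra taken together. The difficulty lies near the $\zp$-extensions in which primes over $p$ split completely. If such an extension is perturbed, these primes can split through many layers and ramify only afterwards. Each prime of the last layer in which they split then relaxes a local condition. With enough split primes, this would force an unbounded number of cyclotomic factors into the characteristic polynomial, and Greenberg's question would have a negative answer. We show that there are never enough split primes, in the field or in any of its subfields, and that this is the only way in which the number of factors could grow.

Our results fall short of Greenberg's question in two respects. They do not exclude a single irreducible factor of large degree, and for a general number field they rest on the following statement. Fix a prime $p$ and an embedding $\Qb \subset \qpb$, and let $\log$ be the $p$-adic logarithm with $\log p = 0$.

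\begin{hypothesis} \label{hyp}
Logarithms of nonzero algebraic numbers that are linearly independent over $\Q$ are algebraically independent over $\Qb$.
\end{hypothesis}

This is the weak $p$-adic Schanuel conjecture \cite[Conj.~3.10]{CM}. A recent preprint referred to in \cite[Sect.~3]{Anab} states the full $p$-adic Schanuel conjecture as a theorem. We have not examined that work, and we name Hypothesis \ref{hyp} in every statement that depends on it.

To state the results, let $K$ be a number field with $r_1$ real and $r_2$ complex places, and let $\cE(K)$ be the set of its $\zp$-extensions. For $K_\infty \in \cE(K)$, choose a topological generator $\gamma$ of $\Gamma = \Gal(K_\infty/K)$, and identify $\Lambda = \zp\ps{\Gamma}$ with $\zp\ps{T}$ by $\gamma = 1+T$. Let $X(K_\infty)$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $K_\infty$. Let $f_{K_\infty}$ be the generator of its characteristic ideal that is $p^\mu$ times a distinguished polynomial. We set
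$$
\ell(K_\infty) = \sum_{\mathcal{P}} \mathrm{length}\, X(K_\infty)_{\mathcal{P}},
$$
where $\mathcal{P}$ runs over the height one primes of $\Lambda$. This is the number of irreducible factors of $f_{K_\infty}$, counted with multiplicity, so $\mu \le \ell \le \mu + \lambda$.

\begin{thmA}
Assume Hypothesis \ref{hyp}. For every number field $K$, the following hold.
\begin{enumerate}
\item[(i)] The function $\ell$ is bounded on $\cE(K)$.
\item[(ii)] For each $\rho < 1$, the number of zeros of $f_{K_\infty}$ in the disc $|T| \le \rho$, counted with multiplicity, is bounded on $\cE(K)$.
\end{enumerate}
\end{thmA}

The zeros at roots of unity account for the unramified $\zp$-extensions of $K_\infty$ that are abelian over a finite layer. Part (ii) does not control them, as they approach the boundary of the disc.

\begin{thmB}
Assume Hypothesis \ref{hyp}. There is an integer $n_0$, depending only on $K$ and $p$, such that $f_{K_\infty}(\zeta-1) \ne 0$ for all $K_\infty \in \cE(K)$ and all roots of unity $\zeta$ of order $p^n$ with $n \ge n_0$.
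\end{thmB}

\begin{remark}
Together, the two theorems show that cyclotomic factors contribute a bounded amount to $\lambda$. They also show that $\lambda$ is unbounded on $\cE(K)$ if and only if the $f_{K_\infty}$ have non-cyclotomic irreducible factors of arbitrarily large degree. For quartic CM fields in which $p$ splits completely, we prove both theorems without Hypothesis \ref{hyp} in Proposition \ref{prop:quartic}.
\end{remark}

The bound on split primes that underlies these results is the following. It is attained for every value of $r_2$; see Remark \ref{rem:sharp}.

\begin{thmC}
Assume Hypothesis \ref{hyp}. In any $\zp$-extension of $K$, at most $\max(r_2-1,0)$ primes over $p$ split completely.
\end{thmC}

\begin{remark}
No such bound holds for the primes away from $p$, as anticyclotomic extensions show. Emsalem \cite{Emsalem} studied the split primes of $\zp$-extensions by transcendence methods. Our way of using Hypothesis \ref{hyp}, in which the logarithms of the conjugates of one number form a generic element of a group algebra, is familiar from work on the conjectures of Leopoldt and Gross, such as \cite{Jaulent}. Here the set of split primes need not be Galois stable, so the relevant matrices do not decompose by characters. We treat them with a variant of a determinant argument from Arsovski's proof of Snevily's conjecture \cite{Arsovski}.
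\end{remark}

The method also determines the ranks of Iwasawa modules with partial ramification at $p$. Let $\widetilde{K}$ be the compositum of the $\zp$-extensions of $K$, and set $\widetilde{\Lambda} = \zp\ps{\Gal(\widetilde{K}/K)}$. For a set $\Sigma$ of primes of $K$ over $p$, let $X_\Sigma$ be the Galois group of the maximal abelian pro-$p$ extension of $\widetilde{K}$ unramified outside $\Sigma$, and set $d_\Sigma = \sum_{v \in \Sigma} [K_v:\qp]$.

\begin{thmD}
Assume Hypothesis \ref{hyp}, and suppose that $K$ is not totally real. For every set $\Sigma$ of primes over $p$, we have
$$
\rank_{\widetilde{\Lambda}} X_\Sigma = \max(d_\Sigma - r_1 - r_2,\, 0).
$$
\end{thmD}

When $K$ is a CM field and $\Sigma$ is a $p$-adic CM type, this says that $X_\Sigma$ is torsion, which Hida and Tilouine proved unconditionally \cite[Thm.~1.2.2]{HT}. The corresponding $\zp$-ranks over $K$ itself were studied by Maire \cite{Maire}. They depend on more than $d_\Sigma$.

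Two comments may clarify what is left to do. First, suppose that the characteristic power series of a $\zp^2$-extension were divisible by $\sigma - 1 - p$, for $\sigma$ a member of a basis of its Galois group. Its specializations would include irreducible polynomials of arbitrarily large degree. Excluding such factors is a problem of pseudo-nullity, on which values at characters of finite order give us no hold. Second, we use Hypothesis \ref{hyp} only to compute ranks of matrices of logarithms. The theorem of Waldschmidt and Masser (see \cite{Dasgupta}) gives a fraction of the expected rank, whereas our arguments need all of it.

\section{Logarithms}

For a number field $F$ with absolute Galois group $G_F$, set
$$
\cH(F) = \Hom_{\mathrm{cont}}(G_F,\qp) \otimes_{\qp} \qpb.
$$
Every $\varphi \in \cH(F)$ is unramified outside $p$. Its composition with the reciprocity map on $(\cO_F \otimes \zp)^\times$ has the form
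$$
u \mapsto \sum_{\sigma \colon F \to \Qb} x_\sigma \log \sigma(u)
$$
for unique $x_\sigma \in \qpb$, which we call the \emph{coordinates} of $\varphi$. By class field theory, coordinates identify $\cH(F)$ with the space of vectors $(x_\sigma)$ for which this function vanishes on $\cO_F^\times$. In particular, $\dim \cH(F) \ge r_2(F)+1$. If $M/F$ is a finite Galois extension, then restriction identifies $\cH(F)$ with $\cH(M)^{\Gal(M/F)}$, and the coordinate of $\varphi|_{G_M}$ at $\sigma$ is $x_{\sigma|_F}$.

In the rest of this section, $M \subset \Qb$ is a finite Galois extension of $\Q$ with group $G$. Let $c \in G$ be a complex conjugation. Let $\fP$ be the prime of $M$ determined by $M \subset \qpb$, and let $D$ be its decomposition group. The embedding $g^{-1}$ of $M$ induces the prime $g\fP$. We write $\xi(g)$ for the coefficient of $g$ in an element $\xi$ of $\qpb[G]$, and we set $\one = \sum_{g \in G} g$. For $\varphi \in \cH(M)$ and $a \in M^\times$, define
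$$
\xi_\varphi = \sum_{g \in G} x_{g^{-1}}\, g \quad \text{and} \quad L(a) = \sum_{g \in G} \log(ga)\, g.
$$

By Minkowski's theorem, there is a unit $\varepsilon$ of $M$, fixed by $c$, whose conjugates generate a subgroup of finite index in $\cO_M^\times$. We also choose a generator $\pi$ of a positive power of $\fP$ that is fixed by $D$. The norms of $\varepsilon$ and $\pi$ to $\Q$ have logarithm zero, so
\begin{equation} \label{eq:sumzero}
\one \cdot L(\varepsilon) = \one \cdot L(\pi) = 0.
\end{equation}

\begin{lemma} \label{lem:cft}
The following statements hold.
\begin{enumerate}
\item[(i)] The map $\varphi \mapsto \xi_\varphi$ is an isomorphism of left $G$-modules from $\cH(M)$ to $\{\xi \in \qpb[G] \mid \xi L(\varepsilon) = 0\}$.
\item[(ii)] For $h \in G$, the element $\varphi$ is unramified at $h\fP$ if and only if $\xi_\varphi$ vanishes on $hD$.
\item[(iii)] If $\varphi$ vanishes on the decomposition group at $h\fP$, then $(\xi_\varphi L(\pi))(h) = 0$.
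\end{enumerate}
\end{lemma}

\begin{proof}
For $a \in M^\times$, we have
$$
(\xi_\varphi L(a))(h) = \sum_{\sigma \in G} x_\sigma \log \sigma(ha).
$$
Taking $a = \varepsilon$ identifies the image in (i). On local units, $h\varphi$ is given by $u \mapsto \varphi(h^{-1}u)$, whence $\xi_{h\varphi} = h\xi_\varphi$. Part (ii) is immediate from the definition of coordinates.

For (iii), we apply global reciprocity to $h\pi$. The places not over $p$ contribute zero, and so does $h\fP$ by assumption. At the other primes over $p$, the element $h\pi$ is a unit. Their total contribution is the displayed sum with $a = \pi$, because the coordinates at $h\fP$ vanish.
\end{proof}

We call a tuple of elements of $\qpb[G]$ \emph{generic} if all of their coefficients, taken together, are algebraically independent over $\Qb$. A generic element is invertible, as the group determinant is a nonzero polynomial. Hypothesis \ref{hyp} enters only through the next lemma.

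\begin{lemma} \label{lem:generic}
Assume Hypothesis \ref{hyp}. There are a generic pair $(U,P)$ and elements $s,t \in \qpb$ such that
$$
U(1+c) = L(\varepsilon) + s\one \quad \text{and} \quad P \sum_{d \in D} d = L(\pi) + t\one.
$$
\end{lemma}

\begin{proof}
Consider the numbers $\log(g\varepsilon)$ for $g \in G/\langle c \rangle$ and $\log(g\pi)$ for $g \in G/D$. Each of the two families has sum zero, and we claim that these two relations span all $\Q$-linear relations. An algebraic number with logarithm zero has a power that lies in $p^{\mathbb{Z}}$. Comparing valuations at the primes over $p$, we see that in any relation the $\log(g\pi)$ all have the same coefficient. The same is then true of the $\log(g\varepsilon)$, by the choice of $\varepsilon$ and Dirichlet's theorem.

These numbers therefore generate a field of transcendence degree $[G:\langle c \rangle] + [G:D] - 2$ over $\Qb$. Choose $s$ and $t$ algebraically independent over this field. The numbers $\log(g\varepsilon)+s$ and $\log(g\pi)+t$ are then algebraically independent, since we recover $s$ and $t$ from them as averages. The desired equations prescribe the sum of the coefficients of $U$ on each coset $g\langle c \rangle$ and of $P$ on each coset $gD$. We choose all but one coefficient on each coset to be new independent transcendentals and solve for the last.
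\end{proof}

\section{Group matrices}

This section contains two statements of linear algebra. The first is a bordered version of the argument in \cite{Arsovski}.

\begin{lemma} \label{lem:latin}
Let $m \ge 1$, and let $A$ be an $m \times m$ matrix whose entries are indeterminates, none of which occurs twice in a row or twice in a column. Let $u \in \{0,1\}^m$ be a nonzero column vector. Suppose that no indeterminate occurs both in a row with $u_i = 0$ and in a row with $u_i = 1$. Then
$$
\Delta = \det \begin{pmatrix} A & u \\ 1 \cdots 1 & 0 \end{pmatrix}
$$
is a nonzero polynomial with integer coefficients.
\end{lemma}

\begin{proof}
We use induction on $m$. Choose an entry $y$ of $A$, taking it from a row with $u_i = 0$ if there is such a row. It occurs in $k$ positions, which lie in distinct rows and columns.

Suppose that $k < m$. Up to sign, the coefficient of $y^k$ in $\Delta$ is the determinant obtained by deleting these $k$ rows and columns. What remains of $u$ is nonzero, since either only zeros were deleted or all entries of $u$ are $1$. By induction, this coefficient is nonzero.

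If $k = m$, then all entries of $u$ are $1$, and after permuting columns we may suppose that $y$ fills the diagonal. Then $-\Delta$ is the sum of the entries of $\adj(A)$, in which $y^{m-1}$ has coefficient $m$.
\end{proof}

For the second statement, let $G$ be a finite group, and let $c \in G$ satisfy $c^2 = 1$. Let $\psi$ be a one-dimensional $\Qb$-valued character of a normal subgroup $G'$ of $G$, and let $e \in \Qb[G']$ be its idempotent. Let $S \supset G'$ be the stabilizer of $\psi$ in $G$.

\begin{lemma} \label{lem:special}
Let $St_1, \ldots, St_b$ be distinct cosets and $Ss_1\langle c \rangle, \ldots, Ss_b \langle c \rangle$ distinct double cosets in $G$. Set
$$
Y = \sum_{j=1}^b t_j^{-1} e s_j (1+c).
$$
Let $\xi \in e\,\qpb[G]$ satisfy $\xi Y = 0$. Then $\xi$ vanishes on every $St_j$, provided that one of the following holds:
\begin{enumerate}
\item[(a)] $s_j c s_j^{-1} \notin S$ for all $j$;
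\item[(b)] there is a character $\chi$ of $S$, trivial on every conjugate of $c$ that lies in $S$, such that $h\xi = \chi(h)\xi$ for all $h \in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_j$ be the part of $\xi$ supported on $St_j$. We have $ege = eg$ for $g \in S$ and $ege = 0$ for $g \notin S$. It follows that $\xi t_j^{-1} e = \xi_j t_j^{-1}$, an element of $\qpb[S]$. Thus
$$
\xi Y = \sum_{j=1}^b \xi_j t_j^{-1} s_j (1+c).
$$
The terms are supported on distinct double cosets, so each of them is zero. If $s_j c s_j^{-1} \notin S$, then the cosets $Ss_j$ and $Ss_jc$ are distinct, and hence $\xi_j = 0$. Otherwise, we are in case (b). Then $\xi_j t_j^{-1}$ is a multiple of the idempotent of $\chi$, so the $j$th term equals $2\xi_j t_j^{-1} s_j$. Again we have $\xi_j = 0$.
\end{proof}

\section{Split primes}

We assume Hypothesis \ref{hyp} in this section. Let $M$ be the Galois closure of $K$ over $\Q$, and set $H = \Gal(M/K)$. We use the notation of Section 2. Let
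$$
\Omega = \{ g \in G \mid gcg^{-1} \notin H \}.
$$
This is the set of $g$ for which $g^{-1}|_K$ is not a real embedding, so $|\Omega| = 2r_2|H|$.

Given $\varphi \in \cH(K) \subset \cH(M)$, write $\xi_\varphi = \xi_0 + \tau\one$, where $\tau \in \qpb$ and the coefficients of $\xi_0$ have sum zero. Set $z = \xi_0 U$, with $U$ as in Lemma \ref{lem:generic}.

\begin{lemma} \label{lem:support}
We have $zc = -z$ and $hz = z$ for all $h \in H$. In particular, $z$ is supported on $\Omega$, and $\dim \cH(K) = r_2+1$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:cft}(i) and \eqref{eq:sumzero} give $\xi_0 L(\varepsilon) = 0$. Since also $\xi_0\one = 0$, we have $z(1+c) = 0$. Invariance under $H$ is inherited from $\varphi$. If $g \notin \Omega$, then $gc \in Hg$, so $z(g) = z(gc) = -z(g)$. The elements with these two symmetries form a space of dimension $r_2$, and the pair $(z,\tau)$ determines $\varphi$.
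\end{proof}

The last assertion is the well-known fact that Hypothesis \ref{hyp} implies Leopoldt's conjecture.

\begin{proof}[Proof of Theorem C]
Let $B$ be a set of $\max(r_2,1)$ primes of $K$ over $p$, and let $\varphi \in \cH(K)$ vanish on their decomposition groups. We must show that $\varphi = 0$. Set $U_1 = U^{-1}$ and $U_2 = U^{-1}P$. The pair $(U_1,U_2)$ is generic, as its coefficients generate the same field as those of $(U,P)$.

Let $R_1$ be the set of $h \in G$ such that $h\fP$ lies over a prime in $B$. By Lemma \ref{lem:cft}(ii), we have
\begin{equation} \label{eq:inertia}
\sum_{g \in \Omega} z(g)\, U_1(g^{-1}h) + \tau = 0 \qquad (h \in R_1).
\end{equation}
Let $R_2$ be the set of $h \in R_1$ for which the prime $v \in B$ under $h\fP$ satisfies $K_v = \qp$. For such an $h$, we have $hD \subset Hh$. Since $\xi_0 P$ is invariant under $H$ on the left, Lemma \ref{lem:cft}(iii), \eqref{eq:sumzero}, and Lemma \ref{lem:generic} yield
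$$
0 = (\xi_0 L(\pi))(h) = \sum_{d \in D} (\xi_0 P)(hd) = |D| \cdot (\xi_0 P)(h).
$$
As $\xi_0 P = zU_2$, this reads
\begin{equation} \label{eq:frob}
\sum_{g \in \Omega} z(g)\, U_2(g^{-1}h) = 0 \qquad (h \in R_2).
\end{equation}

If $r_2 = 0$, then $z = 0$, and \eqref{eq:inertia} gives $\tau = 0$. So suppose that $r_2 \ge 1$. A prime $v \in B$ contributes $[K_v:\qp]\,|H|$ elements to $R_1$. If $K_v = \qp$, it also contributes $|H|$ elements to $R_2$. Therefore
$$
|R_1| + |R_2| \ge 2|B||H| = |\Omega|.
$$
Choose $|\Omega|$ of the equations \eqref{eq:inertia} and \eqref{eq:frob}, including at least one of the first kind. Adjoin the equation $\sum_{g \in \Omega} z(g) = 0$, which follows from $zc = -z$. We obtain a square linear system in $\tau$ and the $z(g)$ for $g \in \Omega$. Its matrix has the form described in Lemma \ref{lem:latin}, with the coefficients of $U_1$ and $U_2$ in place of the indeterminates. It is therefore invertible, so $z = 0$ and $\tau = 0$.
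\end{proof}

\begin{remark} \label{rem:sharp}
The bound cannot be lowered. Let $K^+$ be a totally real field of degree $d$ in which $p$ splits into primes $v_1, \ldots, v_d$. Let $K$ be a totally imaginary quadratic extension of $K^+$ in which $v_1$ splits and the other $v_i$ are inert. Let $\sigma$ and $\overline{\sigma}$ be the two embeddings of $K$ over $v_1$. The $\qp$-valued function $\log \sigma - \log \overline{\sigma}$ vanishes on $(K^+)^\times$, and hence on $\cO_K^\times$. It therefore defines a $\zp$-extension of $K$. The $r_2 - 1$ inert primes are unramified in it, and they have powers generated by elements of $K^+$. By global reciprocity, they split completely.
\end{remark}

\section{Rigid layers}

Nothing in this section depends on Hypothesis \ref{hyp}. By a \emph{layer of level $n$}, we mean an extension $F/K$ of degree $p^n > 1$ that is contained in some $\zp$-extension of $K$. There are finitely many layers of each level. Fix such an $F$, let $\gamma$ generate $\Gal(F/K)$, and let $\Phi$ be the $p^n$th cyclotomic polynomial. Let $B(F)$ be the set of primes of $K$ over $p$ that split completely in $F$. For a prime $w$ of $F$ over $p$, set $\mathcal{U}_w = \cO_{F_w}^\times$. If $w$ lies over $v \in B(F)$, then we identify $F_w$ with $K_v$.

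\begin{definition}
A \emph{direction} for $F$ is a tuple $\beta = (\beta_v)_{v \in B(F)}$ of continuous surjective homomorphisms $\beta_v \colon \cO_{K_v}^\times \to \zp$. Let $\cH(F,\beta)$ be the $\qp$-vector space of continuous homomorphisms $\varphi \colon G_F \to \qp$ with the following properties:
\begin{enumerate}
\item[(i)] $\Phi(\gamma)\varphi = 0$;
\item[(ii)] $\varphi$ is unramified at the primes that do not lie over $B(F)$;
\item[(iii)] for each $w$ over $v \in B(F)$, the restriction of $\varphi$ to $\mathcal{U}_w$ is a multiple of $\beta_v$.
\end{enumerate}
We say that $F$ is \emph{rigid} if $\cH(F,\beta) = 0$ for every direction $\beta$.
\end{definition}

A direction records how the primes in $B(F)$ might begin to ramify above $F$. The point of the definition is that the directions form a compact space, on which the level where ramification begins plays no role.

\begin{proposition} \label{prop:rigid}
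If $F$ is rigid, then $X(K_\infty)/\Phi(\gamma)X(K_\infty)$ is finite of bounded order as $K_\infty$ runs over the $\zp$-extensions of $K$ containing $F$.
\end{proposition}

\begin{proof}
Let $\fX$ be the Galois group of the maximal abelian pro-$p$ extension of $F$ unramified outside $p$. It is finitely generated over $\zp$. Set $A = \fX/\Phi(\gamma)\fX$. For a direction $\beta$, let $A_\beta$ be the quotient of $A$ by the images of $\ker \beta_v \subset \mathcal{U}_w$ for $w$ over $v \in B(F)$ and the images of $\mathcal{U}_w$ for all other $w$ over $p$. Then $\Hom_{\zp}(A_\beta,\qp) = \cH(F,\beta) = 0$, so $A_\beta$ is finite.

Suppose that $p^a$ kills $A_\beta$ and that $\beta' \equiv \beta \bmod p^{a+1}$. As $\beta_v$ and $\beta'_v$ are surjective, their kernels agree modulo $p^{a+1}$th powers. Thus $A_{\beta'}/p^{a+1}A_{\beta'} \cong A_\beta$ is killed by $p^a$, and Nakayama's lemma gives $A_{\beta'} \cong A_\beta$. The order of $A_\beta$ is therefore locally constant in $\beta$, and by compactness it is bounded.

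Now let $K_\infty$ contain $F$. Lift $\gamma$ to a generator of $\Gamma$, and write $X = X(K_\infty)$. Let $J_w$ be the kernel of the reciprocity map $\mathcal{U}_w \to \Gal(K_\infty/F)$, and let $J \subset \fX$ be the subgroup generated by the images of the $J_w$. The fixed field of $J$ is the maximal abelian pro-$p$ extension of $F$ that is unramified over $K_\infty$. So we have an exact sequence
$$
0 \to X/(\gamma^{p^n}-1)X \to \fX/J \to \Gal(K_\infty/F) \to 0.
$$
On the last term, $\Phi(\gamma)$ acts injectively, as multiplication by $p$. By the snake lemma, $X/\Phi(\gamma)X$ injects into the quotient $A'$ of $A$ by the image of $J$.

For $v \in B(F)$, the reciprocity map $\cO_{K_v}^\times \to \Gamma \cong \zp$ is a multiple, possibly zero, of a surjection $\beta_v$. Then $\ker \beta_v \subset J_w$ for every $w$ over $v$. If $w$ does not lie over $B(F)$, then it is fixed by $\delta = \gamma^{p^{n-1}}$. Since $K_\infty/K$ is abelian, $J_w$ contains $(\delta-1)\mathcal{U}_w$. As
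$$
\Phi(\gamma) = 1 + \delta + \cdots + \delta^{p-1} \equiv p \bmod (\delta-1)\mathbb{Z}[\delta],
$$
the image of $\mathcal{U}_w$ in $A'$ is killed by $p$. The quotient of $A'$ by all of these images is a quotient of $A_\beta$. We conclude that
$$
|X/\Phi(\gamma)X| \le |A'| \le |A_\beta| \prod_{w \mid p} [\mathcal{U}_w : \mathcal{U}_w^p],
$$
and the right-hand side is bounded.
\end{proof}

\begin{proposition} \label{prop:reduction}
If all layers of sufficiently high level are rigid, then the conclusions of Theorems A and B hold for $K$.
\end{proposition}

\begin{proof}
Suppose that every layer of level $n$ is rigid, and let $\zeta$ have order $p^n$. By Proposition \ref{prop:rigid}, there is a constant $C$ such that $|X/\Phi(\gamma)X| \le C$ for $X = X(K_\infty)$ and every $K_\infty \in \cE(K)$. In particular, $\Phi(\gamma)$ is prime to $f = f_{K_\infty}$. This gives Theorem B.

For Theorem A, fix one such $n$. The structure theory of $\Lambda$-modules gives
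$$
|X/\Phi(\gamma)X| = |X[\Phi(\gamma)]| \cdot |\zp[\zeta]/(f(\zeta-1))|.
$$
So the valuation of $f(\zeta-1)$ in the discrete valuation ring $\zp[\zeta]$ is bounded. Each irreducible factor of $f$ contributes at least $1$ to this valuation, which proves (i). Each zero $\alpha$ of $f$ satisfies $|\zeta-1-\alpha| < 1$, and if $|\alpha| \le \rho$, then $|\zeta-1-\alpha| \le \max(\rho,|\zeta-1|)$. Since $|f(\zeta-1)|$ is bounded away from zero, this proves (ii).
\end{proof}

\section{Main theorems}

In view of Proposition \ref{prop:reduction}, Theorems A and B are consequences of the following result.

\begin{theorem} \label{thm:rigid}
Assume Hypothesis \ref{hyp}. Then all but finitely many layers of $K$ are rigid.
\end{theorem}

\begin{proof}
Suppose that $(F_i)_i$ is a sequence of layers that are not rigid, with levels $n_i \to \infty$. Choose surjections $\theta_i \colon G_K \to \zp$ such that $F_i$ is cut out by $\theta_i \bmod p^{n_i}$. Let $N$ be the Galois closure of $K$ over $\Q$. After passing to a subsequence, we may suppose that
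\begin{itemize}
\item the $\theta_i$ converge to a surjection $\theta \colon G_K \to \zp$,
\item the set $B = B(F_i)$ does not depend on $i$, and
\item the stabilizer in $\Gal(N/\Q)$ of $\theta_i|_{G_N} \bmod p^{n_i}$ does not depend on $i$.
\end{itemize}
This stabilizer contains $\Gal(N/K)$, so it equals $\Gal(N/k)$ for a subfield $k$ of $K$. It also fixes $\theta|_{G_N}$. Hence $\theta$ extends to a nonzero homomorphism $G_k \to \qp$, which defines a $\zp$-extension of $k$.

Let $B_k$ be the set of primes of $k$ that lie under $B$. As $\theta$ vanishes on the decomposition groups at $B$ and $\qp$ is torsion-free, the primes in $B_k$ split completely in this $\zp$-extension. Theorem C for $k$ gives
\begin{equation} \label{eq:few}
|B_k| \le r_2(k).
\end{equation}

Now fix $i$. Write $F = F_i$ and $n = n_i$, and let $\beta$ be a direction with $\cH(F,\beta) \ne 0$. We shall bound $n$ in terms of $K$ alone, which is a contradiction. Let $M$ be the Galois closure of $F$ over $\Q$, and apply the notation of Section 2 to $M$. Let $\chi$ be a faithful character of $\Gal(F/K)$. Its restriction $\psi$ to the normal subgroup $\Gal(M/N)$ of $G$ has stabilizer $S = \Gal(M/k)$. Let $e$ be the idempotent of $\psi$, and let $E$ be the sum of the distinct $G$-conjugates of $e$. Then $E$ is a central idempotent of $\Qb[G]$.

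We first express the failure of rigidity as a linear dependence. For $v \in B$, we can write $\beta_v(u) = \Tr_{K_v/\qp}(b_v \log u)$ with $b_v \in K_v^\times$. Thus
$$
\beta_v(u) = \sum_\sigma b_\sigma \log \sigma(u),
$$
where $\sigma$ runs over the embeddings of $K$ that induce $v$, and every $b_\sigma = \sigma(b_v)$ is nonzero. Let $\mathbb{F}$ be the field generated over $\Qb$ by all of the $b_\sigma$. Its transcendence degree is at most $[K:\Q]$.

For each $v \in B$, choose a prime $w$ of $F$ over $v$. Define $\eta_v \in \mathbb{F}[G]$ by $\eta_v(g) = b_{g^{-1}|_K}$ if $g\fP$ lies over $w$, and $\eta_v(g) = 0$ otherwise. This element is invariant under $\Gal(M/F)$ on the left, so we may set
$$
\xi_v = \sum_{h \in \Gal(F/K)} \chi(h)^{-1} h\eta_v \in e\,\mathbb{F}[G].
$$
Since $v$ splits completely in $F$, we have $\xi_v(g) \ne 0$ exactly when $g\fP$ lies over $v$.

The space $\cH(F,\beta)$ is a nonzero vector space over the field $\qp[\gamma]/(\Phi(\gamma))$. After extension of scalars to $\qpb$, it therefore contains an eigenvector $\varphi$ with character $\chi$, whichever faithful $\chi$ we have chosen. By the definition of $\cH(F,\beta)$, the element $\xi_\varphi$ is a linear combination of the $\xi_v$. Lemma \ref{lem:cft}(i) shows that the elements
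\begin{equation} \label{eq:family}
\xi_v Y \qquad (v \in B)
\end{equation}
are linearly dependent for $Y = E L(\varepsilon)$.

We claim that they are linearly independent for some $Y$ in the $\Qb$-vector space
$$
W = E\,\Qb[G](1+c).
$$
Write $B_k = \{u_1,\ldots,u_b\}$, and choose $t_j \in G$ such that $t_j\fP$ lies over $u_j$. The complex places of $k$ correspond to the double cosets $Ss\langle c \rangle$ with $scs^{-1} \notin S$. By \eqref{eq:few}, we can choose $s_1,\ldots,s_b$ as in case (a) of Lemma \ref{lem:special}. The $\xi_v$ have disjoint supports. Each of these supports meets one of the cosets $St_j$, because $S$ permutes the primes of $M$ over $u_j$ transitively. So no nontrivial combination of the $\xi_v$ vanishes on all of the $St_j$. The element of Lemma \ref{lem:special}, multiplied by $E$, now proves the claim.

Some maximal minor of the family \eqref{eq:family} is thus a nonzero polynomial function on $W$, with coefficients in $\mathbb{F}$, that vanishes at $EL(\varepsilon)$. In other words, the coordinates of $EL(\varepsilon)$ in a $\Qb$-basis of $W$ are algebraically dependent over $\mathbb{F}$. This is not yet a contradiction, since the $b_\sigma$ may be transcendental. To finish, we vary $\chi$, which does not change $\mathbb{F}$.

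Let $\chi_1,\ldots,\chi_m$ be faithful characters whose restrictions $\psi_1,\ldots,\psi_m$ are nontrivial and pairwise non-conjugate under $G$. The corresponding idempotents $E_1,\ldots,E_m$ are orthogonal and kill $\one$. With $U$ as in Lemma \ref{lem:generic}, we have $E_jL(\varepsilon) = E_jU(1+c)$. The $\Qb$-linear map
$$
\Qb[G] \to \bigoplus_{j=1}^m E_j\,\Qb[G](1+c), \qquad y \mapsto (E_j\, y(1+c))_j,
$$
is surjective. Hence the coordinates of all of the $E_jL(\varepsilon)$, taken together, are algebraically independent over $\Qb$. On passing from $\Qb$ to $\mathbb{F}$, their transcendence degree drops by at most $[K:\Q]$. By the previous paragraph, it drops by at least $m$. Therefore $m \le [K:\Q]$.

On the other hand, the image of $\Gal(M/N)$ in $\Gal(F/K)$ is cyclic of order at least $p^n/[N:K]$. Each of its faithful characters is the restriction of a faithful $\chi$, and each has at most $[N:\Q]$ conjugates under $G$. So we can take $m > [K:\Q]$ once $n$ is large enough in terms of $K$.
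\end{proof}

When at most one prime splits, no transcendence theory is needed.

\begin{proposition} \label{prop:quartic}
Suppose that in each $\zp$-extension of $K$ at most one prime $v$ over $p$ splits completely, and that $K_v = \qp$ for any such $v$. Then the conclusions of Theorems A and B hold for $K$ without Hypothesis \ref{hyp}. This applies to every quartic CM field in which $p$ splits completely.
\end{proposition}

\begin{proof}
By the compactness argument that began the previous proof, every layer $F$ of sufficiently high level has either $B(F) = \varnothing$ or $B(F) = \{v\}$ with $K_v = \qp$. In the first case, $F$ is rigid because its class number is finite.

In the second case, $\cH(F,\beta)$ embeds in the span of the logarithms $\log_w$ on the groups $\mathcal{U}_w$ for $w$ over $v$. This span is a regular representation of $\Gal(F/K)$, and its submodule killed by $\Phi(\gamma)$ is simple. If $\cH(F,\beta) \ne 0$, then this whole submodule vanishes on $\cO_F^\times$. It follows that $\log_w \epsilon = 0$ for every unit $\epsilon$ of $F$ killed by $\Phi(\gamma)$, so every such unit is a root of unity. This contradicts Dirichlet's theorem, as the archimedean places split completely in $F$. Thus $F$ is rigid, and Proposition \ref{prop:reduction} applies.

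Now let $K$ be a quartic CM field in which $p$ splits completely. Identify the primes over $p$ with the embeddings $\sigma, \overline{\sigma}, \sigma', \overline{\sigma}'$. Evaluating on a fundamental unit of the real subfield, we see that the coordinates of any $\varphi \in \cH(K)$ satisfy $x_\sigma + x_{\overline{\sigma}} = x_{\sigma'} + x_{\overline{\sigma}'}$. Suppose that $\varphi \ne 0$ vanishes on the decomposition groups at $\sigma$ and at one other prime, and let $\alpha \in \cO_K$ generate a positive power of the prime $\sigma$.

If the other prime is $\overline{\sigma}$, then $x_{\sigma'} = -x_{\overline{\sigma}'} \ne 0$. Global reciprocity forces $\sigma'(\alpha/\overline{\alpha})$ to be a root of unity, which is false. Otherwise, we may take the other prime to be $\sigma'$. Then $x_{\overline{\sigma}} = x_{\overline{\sigma}'} \ne 0$, and $\overline{\sigma}(\alpha)\overline{\sigma}'(\alpha)$ is a root of unity. As in the proof of \cite[Lem.~3.1]{BCGKST}, this is impossible, because both factors are algebraic integers and neither is a unit.
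\end{proof}

\section{Restricted ramification}

We assume Hypothesis \ref{hyp} and suppose that $r_2 \ge 1$. Set $\widetilde{\Gamma} = \Gal(\widetilde{K}/K)$, and let $N$ again be the Galois closure of $K$ over $\Q$.

\begin{lemma} \label{lem:character}
For each nonzero $a \in \widetilde{\Lambda}$, there is a character $\chi$ of $\widetilde{\Gamma}$ of finite order with the following properties:
\begin{enumerate}
\item[(i)] $\chi(a) \ne 0$;
\item[(ii)] $\chi$ is nontrivial on the decomposition group at every prime over $p$;
\item[(iii)] the stabilizer of $\chi|_{G_N}$ in $\Gal(N/\Q)$ is $\Gal(N/K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $v$ over $p$, choose $\gamma_v \ne 1$ in its decomposition group. This is possible as $\widetilde{K}$ contains the cyclotomic $\zp$-extension.

Let $\sigma \in \Gal(N/\Q) - \Gal(N/K)$. If $\sigma$ fixed $\cH(K)$ pointwise, then we would have $\cH(K) = \cH(k)$ for a proper subfield $k$ of $K$. Lemma \ref{lem:support} would give $r_2(k) = r_2(K) \ge 2r_2(k)$, contrary to $r_2(K) \ge 1$. So there are a lift $\tilde{\sigma} \in G_\Q$ and an element $g \in G_N$ such that the image $\gamma_\sigma$ of $\tilde{\sigma}g\tilde{\sigma}^{-1}g^{-1}$ in $\widetilde{\Gamma}$ is nontrivial.

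The product of $a$, the $\gamma_v - 1$, and the $\gamma_\sigma - 1$ is nonzero in the domain $\widetilde{\Lambda}$. We take any $\chi$ of finite order that does not vanish on it.
\end{proof}

\begin{proof}[Proof of Theorem D]
As $X_\Sigma$ is finitely generated, it becomes free after inverting some nonzero $a \in \widetilde{\Lambda}$. For $\chi$ as in Lemma \ref{lem:character}, we then have
$$
\rank_{\widetilde{\Lambda}} X_\Sigma = \dim \Hom_{\widetilde{\Lambda}}(X_\Sigma,\qpb(\chi)).
$$
The cohomology of an abelian profinite group with coefficients in a nontrivial character over $\qpb$ vanishes. By inflation and restriction, the space on the right therefore consists of the classes in $H^1(G_K,\qpb(\chi))$ that become unramified outside $\Sigma$ over $\widetilde{K}$. For $v$ over $p$ and not in $\Sigma$, the localization at $v$ of such a class is inflated from an abelian extension of $K_v$, namely the maximal unramified extension of the completion of $\widetilde{K}$. It is thus zero by Lemma \ref{lem:character}(ii). So these classes are exactly those that are unramified outside $\Sigma$ over $K$.

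Let $M$ be the Galois closure over $\Q$ of the field cut out by $\chi$, and set $S = \Gal(M/K)$. Let $V$ be the space of $\xi \in \qpb[G]$ that satisfy $h\xi = \chi(h)\xi$ for all $h \in S$ and are supported on the $g$ for which $g\fP$ lies over $\Sigma$. These $g$ fill $d_\Sigma$ cosets of $S$, so $V$ has dimension $d_\Sigma$. It is defined over $\Qb$, and $\xi\one = 0$ for $\xi \in V$. By Lemmas \ref{lem:cft} and \ref{lem:generic}, the rank of $X_\Sigma$ is the dimension of the kernel of
$$
V \to \qpb[G], \qquad \xi \mapsto \xi U(1+c).
$$

The image consists of $\chi$-eigenvectors for $S$ that are invariant under $c$ on the right. As there are $r_1+r_2$ double cosets $Sg\langle c \rangle$, the map has rank at most
$$
b = \min(d_\Sigma,\, r_1+r_2).
$$
Since $U$ is generic, its rank is at least that of $\xi \mapsto \xi Y$ for any $Y \in \Qb[G](1+c)$. By Lemma \ref{lem:character}(iii), the group $S$ is the stabilizer of $\chi|_{\Gal(M/N)}$. Moreover, $\chi$ is trivial on complex conjugations because $\widetilde{\Gamma}$ is torsion-free. We may therefore apply case (b) of Lemma \ref{lem:special} to $b$ of the cosets that support $V$. It provides a $Y$ for which the rank is at least $b$. The kernel thus has dimension $d_\Sigma - b$, as asserted.
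\end{proof}

\appendix
\section{Notation Index}

\begin{tabular}{lp{4.2in}}
$\cE(K)$ & the set of $\zp$-extensions of $K$\\
$f_{K_\infty}$ & the characteristic polynomial of the unramified module $X(K_\infty)$\\
$\ell(K_\infty)$ & the number of irreducible factors of $f_{K_\infty}$, with multiplicity\\
$\cH(F)$ & $\Hom_{\mathrm{cont}}(G_F,\qp) \otimes_{\qp} \qpb$\\
$\xi_\varphi$ & the group algebra element formed from the coordinates of $\varphi$\\
$L(a)$ & $\sum_{g} \log(ga)\, g$\\
$\varepsilon$, $\pi$ & a Minkowski unit and a generator of a power of $\fP$\\
$U$, $P$ & the generic pair of Lemma \ref{lem:generic}\\
$B(F)$ & the primes over $p$ that split completely in a layer $F$\\
$\cH(F,\beta)$ & the space attached to a layer $F$ and a direction $\beta$\\
$X_\Sigma$, $d_\Sigma$ & the $\Sigma$-ramified module over $\widetilde{K}$ and the degree of $\Sigma$
\end{tabular}

\end{document}
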